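\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb{RP}}}

\begin{document}

\title{Periodic trajectories in the regular pentagon\\ by cutting and descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{intro}

A billiard trajectory in a rational polygon can be straightened: if one reflects the table instead of the ball, the trajectory becomes a straight line on a translation surface. For the square this surface is a torus, and closed trajectories are governed by the Euclidean algorithm. Given a rational slope, one changes the basis of the lattice step by step until a basis vector has this slope, and then the closed trajectories are in plain view.

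The regular pentagon leads to the {\it double pentagon}, the surface glued from a regular pentagon and its centrally symmetric copy by translations of parallel sides. D.~Davis, D.~Fuchs and S.~Tabachnikov \cite{DFT} classified its closed trajectories: they found the periodic directions, a recursion for the periods, and a rule generating the symbolic orbits. We show that the argument for the torus gives this whole classification. Our proof is self-contained, and the papers cited below are cited only for credit and comparison.

The proof in \cite{DFT} rests on two substantial theorems. One is due to W.~Veech \cite{Ve}: the affine symmetries of the double pentagon form a lattice, whose cusps are the periodic directions. The other is due to A.~Leutbecher \cite{Le}: these cusps fill the projective line over $\Q(\sqrt5)$; see also \cite{Ca,Mc2}. Symbolic orbits are then traced through a Dehn twist, sector by sector, and the periods are extracted from the result. Davis and S.~Leli\`evre \cite{DL} gave a more direct treatment of the tree of directions and of the periods. They use the Veech group and the discreteness of the set of saddle connection vectors, and they quote the statement about $\Q(\sqrt5)$. That statement has newer proofs by G.~Panti \cite{Pa}, who splits a continued fraction into blocks along which the Weil height decreases, and by C.~McMullen \cite{Mc3}, who obtains quantitative bounds by descent on a Hilbert modular surface.

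We use two elementary facts instead. The first is that the double pentagon consists of three parallelograms, and that cutting these along their other diagonals gives an affine double pentagon again. This plays the part of a change of basis. The second is that the quantity $|x\bar y|+|\bar xy|$, where $x,y$ are the coordinates of a direction vector and the bar is Galois conjugation, decreases at {\it every} change of basis. The proof is one application of the triangle inequality. A closed trajectory has coordinates in $\Q(\sqrt5)$ for a trivial reason, so this inequality replaces the theorems of Veech and Leutbecher at once. The periods turn out to be linear in the direction vector, and their recursion needs no symbolic dynamics.

The geometric ingredients are known. The three parallelograms form the golden L of \cite{Mc1,DL}; see also \cite{CD}. Exchanging diagonals is the basic move of \cite{DU}. The sandwich rule is due to J.~Smillie and C.~Ulcigrai \cite{SU}, who also observed that the old and new sides are the two diagonals of the rectangles of a staircase; for double odd-gons the rule is proved in \cite{Da}. Periods are read off from displacement vectors in \cite{DL,KZ}. The idea of playing a nonnegative matrix against its conjugate underlies \cite{Pa,Mc3}. To our knowledge, the new points are the one-step inequality (Lemma \ref{descent}) and the resulting proof of the classification without Veech theory.

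\section{Statements of results} \label{results}

\subsection{Directions}

Let $\phi=(1+\sqrt5)/2$, and let $S$ be the double pentagon with unit sides. Trajectories avoid the vertices, and a direction is {\it periodic} if some trajectory in this direction is closed. Let $u,v$ be the two diagonals issuing from a vertex of the pentagon, regarded as vectors. They have length $\phi$ and make an angle of $36^\circ$. The rotation by $36^\circ$ preserves $S$, so it suffices to study the {\it principal sector}, which consists of the vectors $xu+yv$ with $x,y\ge0$.

To independent vectors $p,q$ we assign the sequence $w_j=w_j(p,q)$, $j\in\Z$, given by
$$w_{-1}=-q,\qquad w_0=p,\qquad w_{j-1}+w_{j+1}=\phi w_j .$$
Since $\phi^2=\phi+1$, one has $w_{j+5}=-w_j$ and
\begin{equation} \label{five}
(w_0,w_1,w_2,w_3,w_4)=(p,\ \phi p+q,\ \phi p+\phi q,\ p+\phi q,\ q).
\end{equation}
The {\it children} of the pair $(p,q)$ are the pairs $(w_n,w_{n+1})$, $n=0,1,2,3$. The {\it tree} consists of $(u,v)$ and its descendants. The choices $n_1,\dots,n_k$ lead from $(u,v)$ to a pair of the tree, and $\alpha_{n_1\dots n_k}$ denotes the direction of its first vector. In particular, $\alpha$ is the direction of $u$.

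Define linear maps $T$ and $R$ by
$$Tu=\phi u-v,\quad Tv=u;\qquad Ru=u,\quad Rv=-v.$$
Since $\phi=2\cos36^\circ$, the map $T$ is a rotation by $36^\circ$, and $w_j(u,-v)=T^ju$.

These are the objects of \cite{DFT}. In the coordinate $\tau=(1-\frac\phi2)\frac{x-y}{x+y}$ on the line of directions $\RP^1$, one has
$$T(\tau)=\frac{2\phi\tau+3-\phi}{2\phi-4\tau},\qquad R(\tau)=\frac1{4\phi^4\tau}.$$
View $\RP^1$ as the boundary of the hyperbolic plane. Then the directions (\ref{five}) are the vertices of a regular ideal pentagon, and replacing $q$ by $-q$ reflects it in the side $pq$. So the pairs of the tree are the sides of the tiling by ideal pentagons that lie over the principal sector.

\begin{theorem}[{\cite[Theorem 1]{DFT}}] \label{dirs}
(i) Apart from $v$, the periodic directions in the principal sector are exactly the $\alpha_{n_1\dots n_k}$ with $k\ge0$, $0\le n_i\le3$, $n_k\neq0$.\\
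(ii) In every periodic direction, $S$ splits into two strips of closed trajectories, a short one and a long one.\\
(iii) One has $\alpha_{n_1\dots n_k}=RT^{m_1}\cdots RT^{m_k}\alpha$, where $m_i=4-n_i$ for even $i$, $m_i=n_i+1$ for odd $i<k$, and $m_k=n_k$ if $k$ is odd.\\
(iv) A direction is periodic if and only if $\tau\in\Q(\phi)\cup\{\infty\}$.
\end{theorem}

\subsection{Periods}

Give the sides parallel to $T^ju$ the label $-j$ modulo 5, written as one of $1,\dots,5$. The {\it symbolic orbit} of a closed trajectory is the cyclic word of the labels that it crosses; it is the same throughout a strip. We shall see that in the principal sector this word is a closed path on the graph
$$G:\qquad 1\ \mbox{---}\ 4\ \mbox{---}\ 3\ \mbox{---}\ 2\ \mbox{---}\ 5 .$$
It therefore splits into the blocks ${\rm I}=43$, ${\rm II}=41$, ${\rm III}=25$, ${\rm IV}=23$. (These are the itineraries between two returns to a diagonal, and they name the four exchanged intervals in \cite{DFT}.) The {\it period} is the least period of the word, counted in blocks. Counting sides instead doubles all periods. A periodic direction has a pair of periods $(a,A)$, for the short and the long strip respectively.

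\begin{theorem}[{\cite[Theorems 2--4]{DFT}}] \label{pers}
(i) The periods at $u$ and at $v$ are $(1,1)$. If $(p,q)$ is a pair of the tree with periods $(a,A)$ at $p$ and $(b,B)$ at $q$, then the periods at $w_1,w_2,w_3$ are
$$(b+A,\ a+A+B),\quad (A+B,\ a+b+A+B),\quad (a+B,\ b+A+B).$$
(ii) At $\alpha_{n_1\dots n_k}$, the number $a+\phi A$ is the first component of the vector $X_{n_k}\cdots X_{n_1}\binom{\phi^2}{\phi^2}$, where
$$X_0=\begin{pmatrix}1&0\\ \phi&1\end{pmatrix},\
X_1=\begin{pmatrix}\phi&1\\ \phi&\phi\end{pmatrix},\
X_2=\begin{pmatrix}\phi&\phi\\ 1&\phi\end{pmatrix},\
X_3=\begin{pmatrix}1&\phi\\ 0&1\end{pmatrix}.$$
(iii) Let $\beta$ be a periodic direction inside the sector, with periods $(b,B)$. The directions paired with $\beta$ in the tree form two sequences, tending to $\beta$ from opposite sides. Negate the periods in one sequence and write it backwards in front of the other. The result is an arithmetic progression with difference $(B,b+B)$.
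\end{theorem}

\subsection{Symbolic orbits}

A letter of a cyclic word is {\it sandwiched} if its two neighbors are equal. The {\it reduction} of a word consists of its sandwiched letters. The {\it enhancement} of a word is obtained by joining each letter to the next by the shortest path in $G$. We write $W-j$ for the word $W$ with $j$ subtracted from every letter modulo 5.\footnote{The labels and the sign of the shift follow \cite{FT}. The worked example in \cite{DFT} adds $j$, which lists the same four words in the opposite order.}

\begin{theorem}[{\cite[Theorems 5, 6]{DFT}}] \label{symb}
The short and long orbits at $\alpha$ are $41$ and $23$. Let $W$ be the short (long) orbit at a periodic direction $\beta$ of the principal sector, and let $1\le j\le4$. Then the short (long) orbit at $RT^j\beta$ is the enhancement of $W-j$, and its reduction is $W-j$. Here $RT^j\alpha=\alpha_j$ for $j\le3$, and for $k\ge1$, $n_k\ne0$,
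\begin{equation} \label{index}
RT^j\alpha_{n_1\dots n_k}=\alpha_{j-1,\,3-n_1,\dots,3-n_{k-1},\,4-n_k}.
\end{equation}
\end{theorem}

\subsection{Lengths and displacement vectors}

The {\it displacement} of a closed trajectory is the vector into which one turn of it unfolds. Let $c,d,e,f$ be the numbers of blocks ${\rm I,II,III,IV}$ in one turn of the short orbit, and let $C,D,E,F$ be the same numbers for the long one.

\begin{theorem}[{\cite[Theorems 7, 10]{DFT}}] \label{displ}
The short displacement is $(d+f\phi)u+(e+c\phi)v$. The long one is $(D+F\phi)u+(E+C\phi)v$, and it is $\phi$ times the short one. Hence
$$C=c+e,\quad D=f,\quad E=c,\quad F=d+f.$$
A short trajectory making the angle $\theta$ with $u+v$ has length
$$\big((c+f)\phi+d+e\big)\,\frac{\phi^2\sin36^\circ}{\cos\theta}.$$
\end{theorem}

\subsection{Billiard orbits in the pentagon}

As in \cite{DFT}, a closed billiard trajectory is taken with an even number of reflections.

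\begin{corollary}[{\cite[Theorem 11, Corollary 12]{DFT}}] \label{bill}
A billiard trajectory in the regular pentagon is closed if and only if the trajectory on $S$ with the same initial point and direction is closed. In a periodic direction of the principal sector, the billiard trajectories have the same lengths as those on $S$ if $5$ divides $(c-f)+2(e-d)$, and are five times longer otherwise. In both cases the ratio of the long and short lengths is $\phi$.
\end{corollary}

\section{Proofs} \label{proofs}

\subsection{Double pentagon as three parallelograms} \label{cut}

We call two surfaces equal if one is obtained from the other by cutting, translating and regluing. This preserves trajectories, their directions and their displacements.

Let $P(p,q)$ be the double pentagon glued from the pentagon with consecutive sides $w_0/\phi,w_2/\phi,\dots,w_8/\phi$ and the opposite pentagon, whose consecutive sides are $w_1/\phi,w_3/\phi,\dots,w_9/\phi$. Label the side parallel to $w_j$ by $-j$ modulo 5. Then $S=P(u,-v)$, labels included, and every $P(p,q)$ is a linear image of $S$. The sequence assigned to $(w_j,-w_{j-1})$ is the sequence $(w_i)$ shifted by $j$. Therefore
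\begin{equation} \label{shift}
P(w_j,-w_{j-1})=P(p,q),
\end{equation}
and a side labeled $\ell$ on the left is labeled $\ell-j$ on the right.

We draw $p$ pointing to the right and $q$ upward. Let $Q_3,Q_4,Q_2$ be the parallelograms spanned by $(p,q)$, $(p,q/\phi)$, $(p/\phi,q)$ respectively. Glue each horizontal side of $Q_3$ to the opposite side of $Q_4$, and each vertical side of $Q_3$ to the opposite side of $Q_2$. Glue the two remaining sides of $Q_4$ together and label them 1; do the same for $Q_2$, with label 5. Call the resulting surface $L(p,q)$; see Figure \ref{fig}. The construction is not affected by the sign of $q$. Up to labels, it is also symmetric in $p$ and $q$.

\begin{figure}[hbtp]
\centering
\begin{tikzpicture}[scale=2.3]
\begin{scope}[shift={(0,1)}]
\draw[thick] (0,0)--(-0.618,-1)--(0,-1)--(1,0)--(1,0.618)--cycle;
\draw[dotted,thick] (0,-1)--(0,0)--(1,0);
\node[above left] at (0,0) {$0$};
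\node[below right] at (1,0) {$p$};
\node[below right] at (0,-1) {$-q$};
\node at (-0.43,-0.45) {\bf 2};
\node at (-0.31,-1.12) {\bf 5};
\node at (0.6,-0.6) {\bf 3};
\node at (1.1,0.31) {\bf 1};
\node at (0.45,0.42) {\bf 4};
\end{scope}
\begin{scope}[shift={(2,0)}]
\draw (0,0) rectangle (1,1);
\draw (0,1) rectangle (1,1.618);
\draw (1,0) rectangle (1.618,1);
\draw[thick] (0,0)--(1,1) (0,1)--(1,1.618) (1,0)--(1.618,1);
\draw[dashed] (0,1)--(1,0) (0,1.618)--(1,1) (1,1)--(1.618,0);
\node at (0.5,0.15) {$Q_3$};
\node at (0.5,1.11) {$Q_4$};
\node at (1.31,0.13) {$Q_2$};
\node at (-0.1,1.31) {\bf 1};
\node at (1.1,1.4) {\bf 1};
\node at (1.36,1.12) {\bf 5};
\node at (1.31,-0.12) {\bf 5};
\node at (0.5,-0.12) {$p$};
\node at (-0.1,0.5) {$q$};
\end{scope}
\end{tikzpicture}
\caption{One pentagon of $P(p,q)$, and the surface $L(p,q)$. The solid diagonals are sides of $P(p,q)$; the dashed ones are sides of $P(p,-q)$.}
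\label{fig}
\end{figure}

\begin{lemma} \label{flip}
One has $P(p,q)=L(p,q)=P(p,-q)$. The three surfaces share the sides $1$ and $5$. For $i=2,3,4$, side $i$ of $P(p,q)$ is the ascending diagonal of $Q_i$, and side $i$ of $P(p,-q)$ is the descending one.
\end{lemma}

\begin{proof}
By (\ref{five}), the first pentagon of $P(p,q)$ has the consecutive vertices
$$0,\quad -q-p/\phi,\quad -q,\quad p,\quad p+q/\phi,$$
and its sides, in this order, are labeled $2,5,3,1,4$. The two diagonals from $0$ cut it into halves of $Q_2$, $Q_3$ and $Q_4$. The opposite pentagon supplies the other halves. Gluing along the sides $2,3,4$ assembles the three parallelograms. The remaining identifications, along the cuts and along the sides $1$ and $5$, are those of $L(p,q)$. Now replace $q$ by $-q$.
\end{proof}

\begin{lemma} \label{strips}
If $(p,q)$ is a pair of the tree, then $S=L(p,q)$. In the direction $p$, the surface $S$ splits into two strips, with displacements $p$ and $\phi p$. The same holds for $q$.
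\end{lemma}

\begin{proof}
One has $S=P(u,-v)=L(u,v)$. Lemma \ref{flip} and (\ref{shift}) give the passage to a child:
$$L(p,q)=P(p,q)=P(w_{n+1},-w_n)=L(w_{n+1},w_n)=L(w_n,w_{n+1}).$$
The horizontal strips of $L(p,q)$ are $Q_4$ and $Q_3\cup Q_2$, with displacements $p$ and $p+p/\phi=\phi p$. The vertical ones are $Q_2$ and $Q_3\cup Q_4$.
\end{proof}

\begin{lemma} \label{count}
The symbolic orbit of a closed trajectory in the principal sector is a closed path on $G$. If one turn contains the blocks ${\rm I,II,III,IV}$ respectively $c,d,e,f$ times, then the displacement is $(d+f\phi)u+(e+c\phi)v$.
\end{lemma}

\begin{proof}
View the trajectory on $L(u,v)$. It enters each parallelogram from the left or from below, and leaves it to the right or upward. So every visit to $Q_i$ crosses the descending diagonal once and contributes the letter $i$. By the gluing rules, the adjacent letter on each side of $Q_i$ is as follows:
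\begin{equation} \label{table}
\begin{array}{l|ccc}
&Q_4&Q_3&Q_2\\ \hline
\mbox{left or right}&1&2&3\\
\mbox{top or bottom}&3&4&5
\end{array}
\end{equation}
Moreover, 1 always stands between two 4's, and 5 between two 2's. Thus the word is a path on $G$.

Unfold the trajectory together with the parallelograms that it visits, and follow their lower left corners. The passages $32$, $23$, $34$, $43$, $414$, $252$ move the corner by $u$, $u/\phi$, $v$, $v/\phi$, $u$, $v$ respectively. A closed path on $G$ runs along each edge equally often in both directions. So these passages occur $f,f,c,c,d,e$ times, and the formula follows from $1+1/\phi=\phi$.
\end{proof}

\subsection{Descent} \label{desc}

Let the bar denote conjugation in $\Z[\phi]$, so that $\bar\phi=-1/\phi$. For $x,y\in\Z[\phi]$, put
$$H(x,y)=|x\bar y|+|\bar xy|.$$
With $z=x\bar y$, this is the larger of $|z+\bar z|\in\Z$ and $|z-\bar z|\in\sqrt5\,\Z$. Hence $H^2$ is an integer.

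\begin{lemma} \label{descent}
Let $\kappa,\lambda,\mu,\nu\in\{0,1,\phi\}$, with at least one of them equal to $\phi$ and with $\kappa\nu-\lambda\mu=1$. If $s,t\in\Z[\phi]$ are positive and
$$x=\kappa s+\lambda t,\qquad y=\mu s+\nu t,$$
then $H(s,t)<H(x,y)$.
\end{lemma}

\begin{proof}
Inverting and conjugating, we get $\bar s=\bar\nu\bar x-\bar\lambda\bar y$ and $\bar t=\bar\kappa\bar y-\bar\mu\bar x$. Therefore
\begin{align*}
H(s,t)=s|\bar t|+t|\bar s|&\le\big(|\bar\kappa|s+|\bar\lambda|t\big)|\bar y|+\big(|\bar\mu|s+|\bar\nu|t\big)|\bar x|\\
&<x|\bar y|+y|\bar x|=H(x,y).
\end{align*}
For the last inequality, note that conjugation fixes $0$ and $1$, that $|\bar\phi|<\phi$, and that $\bar x,\bar y\ne0$ because $x,y>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirs}]
Consider the direction of $\xi=xu+yv$, where $x>0$ and $y\ge0$. We show that
$$\xi\ \mbox{is periodic}\ \Longrightarrow\ y/x\in\Q(\phi)\ \Longrightarrow\ \xi\ \mbox{is some}\ \alpha_{n_1\dots n_k}\ \Longrightarrow\ \xi\ \mbox{is periodic}.$$
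The first implication is Lemma \ref{count}. The third is Lemma \ref{strips}, which also gives the two strips.

For the second, rescale $\xi$ so that $x,y\in\Z[\phi]$. The vectors (\ref{five}) have slopes $0,1/\phi,1,\phi,\infty$, so $\xi=sw_n+tw_{n+1}$ with $s>0$, $t\ge0$ for one child of $(u,v)$. The matrix that expresses $x,y$ through $s,t$ is the transpose of $X_n$. It has determinant 1, so $s,t\in\Z[\phi]$, and it satisfies the hypotheses of Lemma \ref{descent}. Repeat the step with this child, and so on. As long as the second coordinate stays positive, the nonnegative integer $H^2$ decreases. So the second coordinate eventually vanishes, and then $\xi$ is parallel to the first vector of a pair of the tree. Trailing zeros in the index do not change this vector and may be dropped.

This proves (i), (ii) and (iv) in the principal sector; the direction $v$ is covered by Lemma \ref{strips}. The rotation $T$ preserves both $S$ and $\Q(\phi)\cup\{\infty\}$, so (ii) and (iv) hold everywhere.

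It remains to prove (iii). Write $w_j=w_j(u,v)$. Let $J$ be the linear map exchanging $u$ and $v$, and let $M_n$ be the linear map taking $(u,v)$ to $(w_n,w_{n+1})$. By linearity, $\alpha_{n_1\dots n_k}=M_{n_1}\cdots M_{n_k}\alpha$. Since $RT^ju=w_j$, $RT^jv=w_{j-1}$ and $Jw_j=w_{4-j}$, one has
\begin{equation} \label{MJ}
M_n=RT^{n+1}J=JRT^{4-n}.
\end{equation}
Thus $M_nM_{n'}=RT^{n+1}RT^{4-n'}$. Group the factors in twos; if $k$ is odd, use $M_{n_k}u=RT^{n_k}u$ for the last one.
\end{proof}

\subsection{Periods and lengths}

\begin{proof}[Proof of Theorem \ref{displ}]
The displacements are given by Lemma \ref{count}, and their ratio is $\phi$ by Lemma \ref{strips}. Comparing coefficients in
$$D+F\phi=\phi(d+f\phi),\qquad E+C\phi=\phi(e+c\phi)$$
gives the four relations. For the length, project onto $u+v$: both $u$ and $v$ have projections of length $\phi\cos18^\circ=\phi^2\sin36^\circ$.
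\end{proof}

\begin{proof}[Proof of Theorem \ref{pers}]
Let $xu+yv$ be a vector from a pair of the tree. By Lemma \ref{strips} it is the short displacement in its direction, so $x=d+f\phi$ and $y=e+c\phi$.

The word read in one turn is not an $m$th power with $m>1$. Otherwise $m$ would divide $c,d,e,f$, and hence $x$ and $y$. This is impossible, because every pair of the tree has coordinates in $\Z[\phi]$ and determinant 1 with respect to $(u,v)$. The same argument applies to the long strip, since $\phi$ is a unit. So the periods are the total numbers of blocks. Writing $x+y=g+h\phi$, with $g=d+e$ and $h=c+f$, we get $a=g+h$ and $A=g+2h$. Equivalently,
\begin{equation} \label{linear}
a+\phi A=\phi^2(x+y).
\end{equation}

The right-hand side is a linear function of the vector, equal to $1+\phi$ at $u$ and at $v$. If it takes the values $U,V$ at $p,q$, then by (\ref{five}) its values at $w_1,w_2,w_3$ are
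$$\phi U+V,\qquad \phi U+\phi V,\qquad U+\phi V.$$
This gives (ii). It also gives (i), because $\phi(a+\phi A)=A+\phi(a+A)$.

For (iii), let $\beta$ be the direction of $w_n(p,q)$, where $n\in\{1,2,3\}$ and $(p,q)$ is in the tree. By (\ref{five}), the vectors paired with $w_n$ are $w_{n+1}+i\phi w_n$ and $w_{n-1}+i\phi w_n$, $i\ge0$. Since $-w_{n-1}=w_{n+1}-\phi w_n$, negating the second sequence extends the first one to a two-sided progression with difference $\phi w_n$. Now apply (\ref{linear}).
\end{proof}

For example, take $\xi=2u+v$. The descent makes the choices $0,3,2$ and gives the coordinates $(2,1)$, $(\phi^{-2},1)$, $(\phi^{-2},\phi^{-2})$, $(\phi^{-3},0)$, with $H=4,3,2,0$. So the direction is $\alpha_{032}$ and the short displacement is $\phi^3\xi$. By (\ref{linear}), $a+\phi A=3\phi^5=9+15\phi$, and the periods are $(9,15)$.

\subsection{Generating symbolic orbits}

\begin{lemma} \label{sand}
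Take a closed trajectory on $S$ in the principal sector, with symbolic orbit $Z$. Let $Z'$ be the word of the sides of $P(u,v)$ that it crosses. Then $Z'$ is the reduction of $Z$, and $Z$ is the enhancement of $Z'$.
\end{lemma}

\begin{proof}
The letters 1 and 5 are common to both words, and they are always sandwiched in $Z$. Any other letter $i$ of $Z$ is a visit to $Q_i$. By Lemma \ref{flip}, this visit contributes $i$ to $Z'$ exactly when it crosses the ascending diagonal, that is, when it enters and leaves through opposite sides of $Q_i$. By (\ref{table}), this means that the letter is sandwiched. Finally, the sandwiched letters of a path on $G$ are the points where it turns back, and between two consecutive such points it follows the shortest route.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symb}]
The horizontal strips $Q_4$ and $Q_3\cup Q_2$ of $L(u,v)$ have the orbits $41$ and $23$.

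The linear map $RT^j$ takes $(u,v)$ to $(w_j,w_{j-1})$, where $w_j=w_j(u,v)$. So it takes $S=P(u,-v)$ to $P(w_j,-w_{j-1})$, preserving the labels. It sends the short (long) trajectories in the direction $\beta$ to the short (long) trajectories in the direction $RT^j\beta$, which lies in the principal sector. By (\ref{shift}) the target surface is $P(u,v)$, and in the labels of $P(u,v)$ the word of the image is $W-j$. Since $P(u,v)=S$, Lemma \ref{sand} gives the two assertions about the orbit.

As for the indices, $RT^ju=w_j$, and (\ref{MJ}) gives $RT^j=M_{j-1}J$ and $JM_n=M_{3-n}J$. Move $J$ to the right in $M_{j-1}JM_{n_1}\cdots M_{n_{k-1}}w_{n_k}$ and use $Jw_{n_k}=w_{4-n_k}$. This yields (\ref{index}).
\end{proof}

\subsection{Return to the billiard table}

This last step is the unfolding argument of \cite{DFT}, included for completeness.

\begin{proof}[Proof of Corollary \ref{bill}]
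The reflection of a regular pentagon in a side is a translate of the opposite pentagon. So the billiard trajectory and the trajectory on $S$ unfold into the same line, crossing the same chain of pentagons. The billiard trajectory closes up exactly when the trajectory on $S$ closes up and the composition of the reflections is a translation.

Two consecutive reflections, in sides labeled $i$ and $i'$, compose to a rotation by $(i-i')\,72^\circ$, for a suitable orientation of the plane. One turn of the short trajectory therefore gives a rotation by $(c+3d-3e-f)\,72^\circ$, and
$$c+3d-3e-f\equiv(c-f)+2(e-d)\pmod5.$$
One turn is needed if this residue is zero, and five turns otherwise. By Theorem \ref{displ}, the residue for the long trajectory is $3(c-f)+(e-d)$, which is three times the residue for the short one. So both need the same number of turns.
\end{proof}

\section{Further remarks}

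The proof of Lemma \ref{descent} works for the integers of any real quadratic field. It requires a matrix of determinant 1 whose entries $\rho$ all satisfy $|\bar\rho|\le\rho$, with at least one strict inequality. We expect it to shorten the corresponding arguments for other surfaces defined over quadratic fields.

The cutting of Section \ref{cut} has an analog for every double odd-gon, with a staircase in place of the L \cite{CD}. The descent does not extend: already for the heptagon, some directions with slope in the trace field are not periodic \cite{AS}. We have not considered the concatenation conjectures of \cite{DFT}, for which see \cite{FT}.

\end{document}
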